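# On flatness in Takeuchi's correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Hopf algebra with bijective antipode, Skryabin has matched the right coideal dominion subalgebras over which the Hopf algebra is flat with the left module factor coalgebras whose finite-dimensional comodules embed in comodules over the Hopf algebra. We give a short proof of this theorem that makes no use of Hopf modules. It rests on one formula, which splits the multiplication map over any finitely generated submodule. The same formula recovers the faithfully flat correspondence of Takeuchi and Masuoka.

## Introduction

Throughout the paper $H$ is a Hopf algebra over a field $k$ whose antipode $S$ is bijective. Takeuchi's correspondence [13] consists of the two assignments
$$
A\mapsto H/HA^+,\qquad C\mapsto{}^{\mathrm{co}\,C}H .
$$
Here $A$ is a *right coideal subalgebra* of $H$, so that $\Delta(A)\subset A\otimes H$, and $A^+=A\cap\operatorname{Ker}\varepsilon$. The coalgebra $C$ is a *left $H$-module factor coalgebra*, that is, a quotient of $H$ by a coideal which is also a left ideal. The subalgebra ${}^{\mathrm{co}\,C}H$ consists of the invariants of the left coaction of $C$ on $H$.

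One calls $A$ a *dominion subalgebra* if it contains every $h\in H$ such that $h\otimes1=1\otimes h$ in $H\otimes_AH$. We will call $C$ *left (right) observable* if every finite-dimensional left (right) $C$-comodule is isomorphic to a $C$-subcomodule of a left (right) $H$-comodule. The word comes from the work of Białynicki-Birula, Hochschild and Mostow on algebraic groups [1]. Shigano [8] carried the notion over to Hopf ideals of arbitrary Hopf algebras.

Our purpose is to give a simpler proof of the following result of Skryabin [10, Th. 4.6].

**Theorem 4.1.** *The assignments $A\mapsto H/HA^+$ and $C\mapsto{}^{\mathrm{co}\,C}H$ are mutually inverse bijections between the right coideal dominion subalgebras $A$ such that $H$ is a flat left $A$-module and the left observable left $H$-module factor coalgebras $C$. The same holds with "flat right $A$-module" and "right observable".*

The harder half starts from an observable $C$. The proof in [10, Prop. 4.3], which is the only one known to us, uses a tensor identity for Takeuchi's functors between comodules and relative Hopf modules. By an infinite iteration, $C$ is embedded in a directed union of comodules that lift to $H$. This exhibits $H$ as a direct summand of a directed colimit of free modules. The equality $C=H/HA^+$ then needs a separate argument, based on the fundamental theorem on Hopf modules.

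We replace all these steps with one map. Observability gives, on each finite-dimensional right coideal of $C$, a colinear map $\sigma$ into $H$ which preserves the counit. Writing $\bar h$ for the image of $h$ in $C$, we put
$$
s(h)=\sum\sigma(\bar h_{(1)})_{(1)}\otimes S\bigl(\sigma(\bar h_{(1)})_{(2)}\bigr)h_{(2)}.
$$
Wherever it is defined, $s$ is an $A$-linear section of the multiplication $H\otimes A\to H$. Flatness and the equality $C=H/HA^+$ are both read off from this.

The case where $\sigma$ is defined on the whole of $C$ is well known and leads to projectivity. See Doi [3], Masuoka and Wigner [6], Schauenburg and Schneider [7, section 2], and [10, section 2], where the map $(\varepsilon\otimes\mathrm{id})s$ is written out. Our observation is that these global splitting arguments can be run on one finite-dimensional coideal at a time, and that nothing more is needed. The other half of the theorem is the flat base change underlying [13, Th. 1] and [9, Lemma 1.1], which we carry out directly on spaces of colinear maps.

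Sections 1–3 contain everything required for Theorem 4.1. Apart from the basic identities in a Hopf algebra, they assume only the local finiteness of comodules and the ideal criterion for flatness. A few more lines give the theorem of Takeuchi [13] and Masuoka [5, Th. 1.11], stated for both sides in [10, Th. 1.7].

**Theorem 4.2.** *The same assignments are mutually inverse bijections between those $A$ over which $H$ is left faithfully flat and those $C$ over which $H$ is left faithfully coflat. The same holds on the right.*

## 1. Preliminary lemmas

The facts in this section are known, and we prove them to keep the paper self-contained. Unadorned $\otimes$ and $\operatorname{Hom}$ are taken over $k$, and $\operatorname{Com}_C$ denotes the space of $C$-colinear maps. The letters $A$ and $C$ always stand for a right coideal subalgebra and a left $H$-module factor coalgebra. We write $\pi:H\to C$, $h\mapsto\bar h$, for the projection, and regard $H$-comodules as $C$-comodules via $\pi$. Put
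$$
\lambda(h)=\sum\bar h_{(1)}\otimes h_{(2)},\qquad
{}^{\mathrm{co}\,C}H=\{h\in H\mid\lambda(h)=\bar1\otimes h\},
$$
and define $H^{\mathrm{co}\,C}$ by the equation $\sum h_{(1)}\otimes\bar h_{(2)}=h\otimes\bar1$.

Let $H$ act on $C\otimes H$ and $H\otimes H$ by right multiplication in the second factor. As $\pi$ is left $H$-linear, we have $\lambda(hg)=\sum h_{(1)}\bar g_{(1)}\otimes h_{(2)}g_{(2)}$. Hence
$$
\lambda(ha)=\lambda(h)a\qquad\text{for }h\in H,\ a\in{}^{\mathrm{co}\,C}H.\tag{1.1}
$$
So ${}^{\mathrm{co}\,C}H$ is a subalgebra. It is a right coideal because $\lambda$ commutes with the right coaction $\Delta$.

For $a\in A$ we have $\Delta(a)-1\otimes a\in A^+\otimes H$. This shows that $HA^+$ is a coideal, and it gives the implication $\Leftarrow$ in
$$
A\subset{}^{\mathrm{co}\,C}H\iff HA^+\subset\operatorname{Ker}\pi.\tag{1.2}
$$
For $\Rightarrow$, apply $\mathrm{id}\otimes\varepsilon$ to the equality $\lambda(a)=\bar1\otimes a$.

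The next isomorphism is Takeuchi's [13, p. 456]. For its connection with dominions see [2] and [10, Lemma 4.4].

**Lemma 1.1.** *Let $C=H/HA^+$. The map*
$$
\gamma:H\otimes_AH\to C\otimes H,\qquad x\otimes y\mapsto\lambda(x)y,
$$
*is an isomorphism of left $C$-comodules, where $C$ coacts on the first factors. Moreover, $A$ is a dominion subalgebra if and only if $A={}^{\mathrm{co}\,C}H$.*

*Proof.* The map is well defined by (1.1) and (1.2), and colinear by coassociativity. Its inverse is $\bar x\otimes y\mapsto\sum x_{(1)}\otimes S(x_{(2)})y$. This is well defined because for $h\in H$ and $a\in A$ we have
$$
\sum h_{(1)}a_{(1)}\otimes S(a_{(2)})S(h_{(2)})y=\varepsilon(a)\sum h_{(1)}\otimes S(h_{(2)})y\quad\text{in }H\otimes_AH.
$$
The last assertion follows from $\gamma(h\otimes1)=\lambda(h)$ and $\gamma(1\otimes h)=\bar1\otimes h$. $\square$

To change sides we use the Hopf algebra $H^{\mathrm{cop}}$, whose antipode is $S^{-1}$. It has the right coideal subalgebra $B=S^{-1}(A)$ and the left module factor coalgebra $C^{\mathrm{cop}}$. The following lemma is a form of [4, Lemma 3.1] and [10, Lemma 1.6].

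**Lemma 1.2.** *Replacing $(H,A,C)$ with $(H^{\mathrm{cop}},B,C^{\mathrm{cop}})$ preserves each of the equalities $A={}^{\mathrm{co}\,C}H$ and $C=H/HA^+$. It interchanges left and right in the conditions of flatness, faithful flatness, faithful coflatness and observability.*

*Proof.* The second assertion holds because $S$ is an algebra antiautomorphism of $H$ taking $B$ to $A$, and passing to opposite coalgebras interchanges left and right comodules. For the first we must show that $S(H^{\mathrm{co}\,C})={}^{\mathrm{co}\,C}H$ and $HB^+=HA^+$.

If $b\in H^{\mathrm{co}\,C}$, then $\sum b_{(1)}\otimes b_{(2)}\otimes\bar1=\sum b_{(1)}\otimes b_{(2)}\otimes\bar b_{(3)}$. Therefore
$$
\lambda(Sb)=\sum S(b_{(2)})\bar1\otimes S(b_{(1)})=\sum S(b_{(2)})\bar b_{(3)}\otimes S(b_{(1)})=\bar1\otimes Sb.
$$
Thus $S(H^{\mathrm{co}\,C})\subset{}^{\mathrm{co}\,C}H$. The same statement for $H^{\mathrm{cop}}$ is the reverse inclusion.

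It follows that $A\subset{}^{\mathrm{co}\,C}H$ if and only if $B\subset H^{\mathrm{co}\,C}$, for every $C$. By (1.2), applied to $H$ and to $H^{\mathrm{cop}}$, the coideal left ideals $HA^+$ and $HB^+$ lie in the same coideal left ideals. Hence they are equal. $\square$

## 2. From flatness to embeddings of comodules

**Proposition 2.1.** *Let $C=H/HA^+$, and assume that $H$ is a flat left $A$-module. For each finite-dimensional left $C$-comodule $V$ the map*
$$
\operatorname{Com}_C(V,H)\otimes_AH\to\operatorname{Hom}(V,H),\qquad f\otimes y\mapsto\bigl(v\mapsto f(v)y\bigr),\tag{2.1}
$$
*is bijective. Consequently $C$ is left observable.*

*Proof.* For a left $C$-comodule $M$ with coaction $\lambda_M$, the space $\operatorname{Com}_C(V,M)$ is the kernel of
$$
d_M:\operatorname{Hom}(V,M)\to\operatorname{Hom}(V,C\otimes M),\qquad f\mapsto\lambda_Mf-(\mathrm{id}\otimes f)\lambda_V.
$$
By (1.1) the map $d_H$ is right $A$-linear. Since $\dim V<\infty$, tensoring it with $H$ over $A$ gives $d_{H\otimes_AH}$. Flatness and Lemma 1.1 now yield
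$$
\operatorname{Com}_C(V,H)\otimes_AH\cong\operatorname{Com}_C(V,H\otimes_AH)\cong\operatorname{Com}_C(V,C\otimes H)\cong\operatorname{Hom}(V,H).
$$
The last bijection is composition with $\varepsilon\otimes\mathrm{id}$. As $(\varepsilon\otimes\mathrm{id})\gamma$ is the multiplication of $H$, the composite is (2.1).

By surjectivity of (2.1), a vector killed by all colinear maps $V\to H$ is killed by all linear maps $V\to H$, and so is zero. Finitely many colinear maps therefore embed $V$ in a left $H$-comodule $H^n$. $\square$

## 3. From embeddings of comodules to flatness

In this section $A={}^{\mathrm{co}\,C}H$. For a right coideal $V$ of $C$ put
$$
H_V=\{h\in H\mid\lambda(h)\in V\otimes H\}.
$$
By (1.1) this is a right $A$-submodule of $H$. By local finiteness, any finite subset of $H$ lies in $H_V$ for some finite-dimensional $V$. If $h\in H_V$, then $\bar h=(\mathrm{id}\otimes\varepsilon)\lambda(h)\in V$.

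Given a right $C$-colinear map $\sigma:V\to H$, define
$$
s=\psi\circ(\sigma\otimes\mathrm{id})\circ\lambda:\ H_V\to H\otimes H,\qquad\text{where }\ \psi(x\otimes y)=\sum x_{(1)}\otimes S(x_{(2)})y.
$$

**Lemma 3.1.** *The map $s$ is right $A$-linear and takes values in $H\otimes A$.*

*Proof.* Linearity follows from (1.1). Let $h\in H_V$, and write $(\sigma\otimes\mathrm{id})\lambda(h)=\sum x\otimes y$, suppressing the summation index. Coassociativity and the colinearity of $\sigma$ give
$$
\sum x\otimes\bar y_{(1)}\otimes y_{(2)}=\sum x_{(1)}\otimes\bar x_{(2)}\otimes y.
$$
Using this identity in the second step, we find
$$
\begin{aligned}
(\mathrm{id}\otimes\lambda)s(h)&=\sum x_{(1)}\otimes S(x_{(3)})\bar y_{(1)}\otimes S(x_{(2)})y_{(2)}\\
&=\sum x_{(1)}\otimes S(x_{(3)})\bar x_{(4)}\otimes S(x_{(2)})y\\
&=\sum x_{(1)}\otimes\bar1\otimes S(x_{(2)})y.
\end{aligned}
$$
This says that $s(h)\in H\otimes{}^{\mathrm{co}\,C}H=H\otimes A$. $\square$

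**Proposition 3.2.** *If $C$ is right observable, then $H$ is a flat right $A$-module and $C=H/HA^+$.*

*Proof.* Let $V$ be a finite-dimensional right coideal of $C$, and embed it as a $C$-subcomodule in a right $H$-comodule $U$. Extend $\varepsilon|_V$ to a linear function $f:U\to k$. The map $U\to H$, $u\mapsto\sum f(u_{(0)})u_{(1)}$, is $H$-colinear. Its restriction $\sigma:V\to H$ is therefore $C$-colinear, and $\varepsilon\sigma=\varepsilon|_V$.

Consider the corresponding map $s:H_V\to H\otimes A$, and let $\mu$ be the multiplication of $H$. Since $\mu\psi=\varepsilon\otimes\mathrm{id}$ and $(\mathrm{id}\otimes\varepsilon)\psi=\mathrm{id}\otimes\varepsilon$, we have
$$
\mu s(h)=h,\qquad(\mathrm{id}\otimes\varepsilon)s(h)=\sigma(\bar h)\qquad\text{for }h\in H_V.\tag{3.1}
$$

Suppose that $\bar h=0$, and choose $V$ with $h\in H_V$. The second equality in (3.1) gives $s(h)\in H\otimes A^+$, and the first then gives $h\in HA^+$. Together with (1.2) this proves $\operatorname{Ker}\pi=HA^+$.

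For flatness it suffices to show that $H\otimes_AJ\to H$ is injective for each left ideal $J$ of $A$ [11, Ch. I, §10]. Suppose that $\sum h_ia_i=0$ with $h_i\in H$ and $a_i\in J$. Choose $V$ such that $H_V$ contains all the $h_i$. Then $\sum s(h_i)a_i=s(0)=0$ in $H\otimes J$. The canonical map $H\otimes J\to H\otimes_AJ$ takes $s(h_i)a_i$ to $\mu s(h_i)\otimes a_i=h_i\otimes a_i$. Hence $\sum h_i\otimes a_i=0$ in $H\otimes_AJ$. $\square$

**Remark.** One cannot in general take $V=C$ in this proof, for then $H$ would be projective over $A$. In the classical example $H=k[a,b,c,d]/(ad-bc-1)$ is the coordinate algebra of $SL_2$, and $A=k[a,b]$ is a dominion subalgebra over which $H$ is flat. For $\mathfrak m=(a,b)$ we have $H=H\mathfrak m$ and $\bigcap\mathfrak m^n=0$. So $H$ does not embed in a free $A$-module.

## 4. The two bijections

**Theorem 4.1.** *The assignments $A\mapsto H/HA^+$ and $C\mapsto{}^{\mathrm{co}\,C}H$ are mutually inverse bijections between the right coideal dominion subalgebras $A$ such that $H$ is a flat left $A$-module and the left observable left $H$-module factor coalgebras $C$. The same holds with "flat right $A$-module" and "right observable".*

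*Proof.* By Lemma 1.2, Propositions 2.1 and 3.2 hold on both sides. Fix one side.

Let $A$ be a dominion subalgebra over which $H$ is flat, and put $C=H/HA^+$. Then $C$ is observable by Proposition 2.1, and ${}^{\mathrm{co}\,C}H=A$ by Lemma 1.1.

Let $C$ be observable, and put $A={}^{\mathrm{co}\,C}H$. By Proposition 3.2, $H$ is flat over $A$ and $H/HA^+=C$. So $A$ is a dominion subalgebra by Lemma 1.1. $\square$

For the faithful version we recall two standard criteria.

- A flat right $A$-module $M$ is faithfully flat if and only if $MJ\ne M$ for every proper left ideal $J$ of $A$.
- A left or right $C$-comodule $M$ is faithfully coflat if and only if the functor $\operatorname{Com}_C(?,M)$ on finite-dimensional comodules is exact and vanishes on no nonzero object.

The second criterion holds because $\operatorname{Com}_C(V,M)$ is the cotensor product of $V^*$ and $M$ when $\dim V<\infty$, and cotensor products commute with directed colimits (see [12, Appendix 2]).

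**Theorem 4.2.** *The same assignments are mutually inverse bijections between those $A$ over which $H$ is left faithfully flat and those $C$ over which $H$ is left faithfully coflat. The same holds on the right.*

*Proof.* In view of Lemma 1.2, each direction need only be checked on one side.

Let $H$ be left faithfully flat over $A$, and put $C=H/HA^+$. The bijection (2.1) is natural in $V$, and $\operatorname{Hom}(?,H)$ is exact and vanishes on no nonzero object. By faithful flatness $\operatorname{Com}_C(?,H)$ has the same two properties. Hence $H$ is left faithfully coflat over $C$.

For $V=k\bar1$, the bijection (2.1) is the multiplication map ${}^{\mathrm{co}\,C}H\otimes_AH\to H$. It follows that $({}^{\mathrm{co}\,C}H/A)\otimes_AH=0$, and so ${}^{\mathrm{co}\,C}H=A$.

Now let $H$ be right faithfully coflat over $C$, and put $A={}^{\mathrm{co}\,C}H$. Given a finite-dimensional right $C$-comodule $V$, let $K$ be the common kernel of all colinear maps $V\to H$. Each colinear map $K\to H$ extends to $V$ and is therefore zero. Hence $K=0$, and $V$ embeds in some $H^n$. By Proposition 3.2, $H$ is right flat over $A$ and $C=H/HA^+$.

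Finally, suppose that $1=\sum h_ia_i$ with $h_i\in H$ and with all $a_i$ in a left ideal $J$ of $A$. Choose a finite-dimensional right coideal $V$ of $C$ such that $H_V$ contains $1$ and all the $h_i$. By coflatness the colinear map $k\bar1\to H$, $\bar1\mapsto1$, extends to a colinear map $\sigma:V\to H$. Lemma 3.1 gives
$$
1\otimes1=s(1)=\sum s(h_i)a_i\in H\otimes J.
$$
Thus $J=A$, and $H$ is right faithfully flat over $A$. $\square$
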